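\documentclass[11pt, a4paper]{amsart}

\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\inv}{^{-1}}

\numberwithin{equation}{section}

\begin{document}

\renewcommand{\proofname}{{\bf Proof}}

\title[Cone types and the centre of Iwahori-Hecke algebras]{On cone types and the centre of Iwahori-Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

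\begin{abstract}
We give a short and elementary proof of the theorem of Marquis and Raum that generic Hecke algebras of irreducible indefinite type have trivial centre, and of their theorem on length-increasing conjugation in infinite Coxeter groups. The main observation is that a Coxeter group is covered by finitely many translates of any one of its cone types. Combined with B.~H.~Neumann's lemma on coset coverings, this replaces both the double coset combinatorics and the CAT(0) geometry of the earlier proofs.
\end{abstract}

\maketitle


\section{Introduction}

The centre of the group algebra of a Coxeter group $W$ is spanned by the sums of the finite conjugacy classes of $W$. It is natural to ask what becomes of this description when the group algebra is deformed to a Hecke algebra. For finite $W$ the answer is classical (see \cite{GP00}), and for affine $W$ it is given by a theorem of Bernstein (see \cite{Lus89}). The remaining irreducible types, called indefinite, were settled by Marquis and Raum \cite{MR}.

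\begin{thmintro}[Marquis--Raum]\label{thmintro:Hecke}
Let $\HHH$ be the generic Hecke algebra of an irreducible Coxeter system $(W,S)$ of indefinite type, over any commutative ring $R$ and for any deformation parameter $(a_s,b_s)_{s\in S}$. Then the centre of $\HHH$ is $R\cdot 1$.
\end{thmintro}

No invertibility is required of the parameters (see Section~\ref{section:centre} for the definitions). The theorem applies in particular to the usual multiparameter Iwahori-Hecke algebras over $\CC$ and over rings of Laurent polynomials.

Marquis and Raum derive Theorem~\ref{thmintro:Hecke} from a statement about conjugation in $W$. Denote by $\ell$ the length function of $(W,S)$. As in \cite{MR}, the notation $w\stackrel{s}{\leftarrow}w'$ means that $s\in S$, that $w'=sws$ and that $\ell(w')\geq\ell(w)$.

\begin{thmintro}[Marquis--Raum]\label{thmintro:Cox}
Let $w\neq 1$ be an element of an infinite irreducible Coxeter group $W$, and suppose that $w$ is not a translation in case $W$ is affine. Then $w$ is the first term of an infinite chain
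$$w=w_0\stackrel{s_1}{\leftarrow}w_1\stackrel{s_2}{\leftarrow}w_2\stackrel{s_3}{\leftarrow}\cdots$$
along which $\ell(w_n)$ tends to infinity.
\end{thmintro}

The affine case of Theorem~\ref{thmintro:Cox} goes back to Rostami \cite{Ros16}. The general proof in \cite{MR} uses double cosets, parallel residues and normalisers of parabolic subgroups when $W$ has an infinite proper parabolic subgroup, and a convexity argument in the Davis complex when it does not. Chen \cite{Chen} extended both theorems to conjugation by a standard parabolic subgroup, building on the same two arguments.

The purpose of this note is to prove Theorems~\ref{thmintro:Hecke} and~\ref{thmintro:Cox} without any of these tools. We replace them by the following statement, which holds in every Coxeter system and has a proof of a few lines.

\begin{thmintro}\label{thmintro:cone}
Let $(W,S)$ be a Coxeter system, and let $w\in W$ have an infinite conjugacy class. Then there is some $v\in W$ such that
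$$\ell(wv)=\ell(w)+\ell(v)\quad\textrm{and}\quad \ell(v\inv wv)>\ell(w).$$
\end{thmintro}

Conjugating $w$ by the successive letters of $v$ produces the beginning of the chain in Theorem~\ref{thmintro:Cox}. Comparing a single coefficient of $zT_v$ and $T_vz$, for $z$ central, produces Theorem~\ref{thmintro:Hecke}.

In both cases one also has to know which conjugacy classes are finite. That an irreducible group of indefinite type has none besides $\{1\}$ is a known result: see Qi \cite[Theorem~1.4]{Qi07}, who also points to work of Paris \cite{Par07} and of Benoist and de la Harpe \cite{BH04}. The proofs in \cite{Qi07} and \cite[Lemma~4.6]{MR} rest on Krammer's theorem on centralisers \cite[Corollary~6.3.10]{Kra09}. We give a direct proof by linear algebra instead. As a result, the only facts we use without proof are the textbook properties of the geometric representation and the existence of generic Hecke algebras.

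After some preliminaries in Section~\ref{section:prelim}, we prove Theorem~\ref{thmintro:cone} in Section~\ref{section:infinite}. Section~\ref{section:finite} determines the finite conjugacy classes and completes the proof of Theorem~\ref{thmintro:Cox}. Theorem~\ref{thmintro:Hecke} is proved in Section~\ref{section:centre}.


\section{Preliminaries on Coxeter groups and coset coverings}\label{section:prelim}

Throughout this note, as in \cite{MR}, the generating set of a Coxeter system $(W,S)$ is finite. In particular, only finitely many elements of $W$ have length below a given bound. Our reference for Coxeter groups is \cite{Hum90}.

\subsection{The geometric representation}\label{subsection:geom}
Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$, with the symmetric bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, where $m_{st}$ is the order of $st$. The group $W$ acts faithfully on $V$ and preserves $B$, with $s\xi=\xi-2B(\xi,\alpha_s)\alpha_s$ for $s\in S$. The vectors $u\alpha_s$ ($u\in W$, $s\in S$) are the {\bf roots}. A root $\alpha$ satisfies $B(\alpha,\alpha)=1$, and the reflection $r_\alpha\colon\xi\mapsto\xi-2B(\xi,\alpha)\alpha$ belongs to $W$. Each root is either positive or negative, and $w\in W$ sends exactly $\ell(w)$ positive roots to negative ones \cite[\S\S5.3--5.7]{Hum90}. In particular, if $W$ is infinite then there are infinitely many positive roots, and no element of $W$ acts as $-\mathrm{id}_V$.

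Suppose that $W$ is {\bf irreducible}, that is, that its Coxeter graph is connected. Then
\begin{equation}\label{eq:irred}
\textrm{the only $W$-invariant subspace of $V$ containing a root is $V$.}
\end{equation}
Indeed, such a subspace contains some $\alpha_s$, and $t\alpha_s-\alpha_s$ is a nonzero multiple of $\alpha_t$ for each neighbour $t$ of $s$.

If $B$ is positive definite, then $W$ is finite. If $B$ is positive semidefinite and degenerate, then $W$ is of {\bf affine type}: it is a group of isometries of a Euclidean space, in which the {\bf translations} form a lattice of full rank and of finite index \cite[\S\S6.4--6.5]{Hum90}. In all other cases $B$ takes a negative value $B(\xi,\xi)$, and $W$ is of {\bf indefinite type}. Note that this forces $|S|\geq 3$, since $|B(\alpha_s,\alpha_t)|\leq 1$.

\subsection{The Demazure product}\label{subsection:Demazure}
There is an associative product $*$ on $W$, with unit $1$, such that for all $s\in S$ and $x\in W$,
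$$s*x\ \textrm{is the longer of $x$ and $sx$,}\qquad x*s\ \textrm{is the longer of $x$ and $xs$.}$$
It is called the {\bf Demazure product}. It is just the multiplication $T_xT_y=T_{x*y}$ of basis elements in the Hecke algebra over $\ZZ$ with parameters $(a_s,b_s)=(1,0)$; see \cite[\S\S7.1--7.3]{Hum90} and Section~\ref{section:centre}. If $x=s_1\cdots s_k$ is a reduced expression, then $x=s_1*\cdots*s_k$.

\subsection{Coset coverings}
The next lemma is due to B.~H.~Neumann \cite[Lemma~4.1]{Neu54}. We recall its standard proof.

\begin{lemma}\label{lemma:Neumann}
A group $G$ is not a finite union of right cosets of subgroups of infinite index.
\end{lemma}
\begin{proof}
Otherwise, choose such a covering in which the number of distinct subgroups $H_1,\dots,H_n$ is minimal. Some right coset of $H_n$ does not occur in the covering. It is disjoint from the cosets of $H_n$ that do occur, and is therefore covered by finitely many right cosets of $H_1,\dots,H_{n-1}$. By right translation, the same holds for every right coset of $H_n$. Thus $H_n$ can be eliminated from the covering, a contradiction.
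\end{proof}


\section{Elements with an infinite conjugacy class}\label{section:infinite}

In this section, $(W,S)$ is an arbitrary Coxeter system.

\begin{definition}
The {\bf cone type} of $w\in W$ is the set
$$C(w):=\{v\in W \ | \ \ell(wv)=\ell(w)+\ell(v)\}.$$
\end{definition}

Cone types are studied in detail in \cite{PY}, but we only need their definition. The two expressions for $w*u$ in the next proof are well known (see e.g. \cite{He09}); the point is to read them as a covering property.

\begin{lemma}\label{lemma:cover}
For each $w\in W$, finitely many left translates of $C(w)$ cover $W$. More precisely,
$$W=\bigcup_{\ell(x)\leq\ell(w)}x\inv w\,C(w).$$
\end{lemma}
\begin{proof}
Let $u\in W$. We compute $w*u$ in two ways. Apply first the letters of a reduced expression of $w$, one at a time, to the left of $u$. Each letter either multiplies the current element or leaves it unchanged, so $w*u=xu$ with $\ell(x)\leq\ell(w)$.

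Apply next the letters of a reduced expression of $u$ to the right of $w$. This gives $w*u=wv$, where $v$ is the product of those letters that raised the length. If there are $j$ of them, then $\ell(wv)=\ell(w)+j\geq\ell(w)+\ell(v)$, so $v\in C(w)$. Since $u=x\inv wv$, the lemma follows.
\end{proof}

We can now prove Theorem~\ref{thmintro:cone}.

\begin{theorem}\label{thm:cone}
If $w\in W$ has an infinite conjugacy class, then $\ell(v\inv wv)>\ell(w)$ for some $v\in C(w)$.
\end{theorem}
\begin{proof}
The centraliser $Z$ of $w$ has infinite index in $W$, and its right cosets are the fibres of the map $v\mapsto v\inv wv$. If the conclusion fails, this map takes finitely many values on $C(w)$, so $C(w)$ is contained in finitely many cosets $Zv$. By Lemma~\ref{lemma:cover}, $W$ is then a finite union of sets of the form $gZv=(gZg\inv)gv$. This contradicts Lemma~\ref{lemma:Neumann}.
\end{proof}

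\begin{corollary}\label{cor:chain}
If $w\in W$ has an infinite conjugacy class, then there is a chain $w=w_0\stackrel{s_1}{\leftarrow}w_1\stackrel{s_2}{\leftarrow}\cdots$ with $\ell(w_n)\to\infty$.
\end{corollary}
\begin{proof}
Let $v$ be as in Theorem~\ref{thm:cone}, with reduced expression $v=s_1\cdots s_k$. Set $v_i:=s_1\cdots s_i$ and $w_i:=v_i\inv wv_i$. As $v\in C(w)$, we have $\ell(wv_i)=\ell(w)+i$, and hence
$$\ell(w_i)\geq\ell(wv_i)-\ell(v_i)=\ell(w)\quad\textrm{for $i=0,\dots,k$.}$$
This inequality is strict for $i=k$. If $j$ is the first index for which it is strict, then $w=w_0\stackrel{s_1}{\leftarrow}\cdots\stackrel{s_j}{\leftarrow}w_j$ and $\ell(w_j)>\ell(w)$. Since $w_j$ is conjugate to $w$, we may start again from $w_j$ and continue indefinitely.
\end{proof}

\begin{remark}
Let $J\subseteq S$ and $W_J:=\langle J\rangle$. If $u\in W_J$ in the proof of Lemma~\ref{lemma:cover}, then $v$ and $x\inv w=uv\inv$ also lie in $W_J$. Hence, for any $w\in W$, finitely many $W_J$-translates of $C(w)\cap W_J$ cover $W_J$. Applying Lemma~\ref{lemma:Neumann} to $W_J$, we see that if the $W_J$-conjugacy class of $w$ is infinite, then one can take $v\in W_J$ in Theorem~\ref{thm:cone} and all $s_i\in J$ in Corollary~\ref{cor:chain}. This recovers \cite[Theorem~B(ii)]{Chen}.
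\end{remark}


\section{Elements with a finite conjugacy class}\label{section:finite}

In this section, $W$ is infinite and irreducible. If $w\in W$ has a finite conjugacy class, then its centraliser has finite index, so that
\begin{equation}\label{eq:power}
\textrm{every $\tau\in W$ has a power $\tau^k$, $k\geq 1$, that commutes with $w$.}
\end{equation}
In affine type we apply this to translations. In indefinite type we apply it to their familiar substitutes, the products of two reflections with an eigenvalue greater than $1$.

\begin{definition}
We call a subspace of $V$ a {\bf hyperbolic plane} if it is spanned by two roots $\alpha,\beta$ with $|B(\alpha,\beta)|>1$.
\end{definition}

\begin{lemma}\label{lemma:exist}
If $W$ is of indefinite type, then $V$ contains a hyperbolic plane.
\end{lemma}
\begin{proof}
The matrix $(B(\alpha_s,\alpha_t))_{s,t\in S}$ has an eigenvalue $-\lambda<0$. Let $(c_s)_{s\in S}$ be a corresponding eigenvector, and set $\gamma:=\sum_s c_s\alpha_s$. Then $B(\gamma,\gamma)<0$ and $s\gamma=\gamma+2\lambda c_s\alpha_s$. Hence $\sum_s s\gamma=(|S|+2\lambda)\gamma$, and
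$$\sum_{s_1,\dots,s_k\in S}B(s_1\cdots s_k\gamma,\gamma)=(|S|+2\lambda)^kB(\gamma,\gamma)\quad\textrm{for all $k\geq 1$.}$$
The sum has only $|S|^k$ terms, so $B(u\gamma,\gamma)=\sum_{s,t}c_sc_tB(u\alpha_s,\alpha_t)$ is unbounded as $u$ runs through $W$. In particular, $|B(u\alpha_s,\alpha_t)|>1$ for some $u\in W$ and $s,t\in S$.
\end{proof}

\begin{lemma}\label{lemma:scalar}
Let $W$ be of indefinite type, and let $w\in W$ have a finite conjugacy class. Then $w$ stabilises every hyperbolic plane and acts on it as a scalar.
\end{lemma}
\begin{proof}
Let $P$ be spanned by roots $\alpha,\beta$ with $|B(\alpha,\beta)|>1$. Their Gram determinant is nonzero, so $\dim P=2$ and $V=P\oplus P^\perp$. The element $\tau:=r_\alpha r_\beta$ is the identity on $P^\perp$, while on $P$ it has determinant $1$ and trace $4B(\alpha,\beta)^2-2>2$. Thus $P=L_+\oplus L_-$, where $\tau$ acts on the line $L_\pm$ by $\mu^{\pm1}$ for some $\mu>1$. For every $k\geq 1$, these two lines are eigenspaces of $\tau^k$ in $V$. By \eqref{eq:power}, $w$ stabilises $L_+$ and $L_-$, and hence $P$. This proves the first assertion.

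For the second, it suffices to find a third $w$-stable line in $P$. As $\tau$ preserves $B$, the lines $L_\pm$ are isotropic and contain no root. In particular, $\alpha=\xi_++\xi_-$ with $\xi_\pm\in L_\pm$ both nonzero. Since $\dim V\geq 3$, \eqref{eq:irred} yields some $s\in S$ with $sP\neq P$, so that $\alpha_s\notin P$ and $\alpha_s\notin P^\perp$. The latter condition shows that
$$B(\tau^n\alpha,\alpha_s)=\mu^nB(\xi_+,\alpha_s)+\mu^{-n}B(\xi_-,\alpha_s)$$
is unbounded for $n\in\ZZ$. For a suitable $n$, the roots $\tau^n\alpha$ and $\alpha_s$ therefore span a hyperbolic plane $P'\neq P$. By the first assertion, $w$ stabilises $P\cap P'=\RR\tau^n\alpha$. This line contains a root, so it differs from $L_+$ and $L_-$.
\end{proof}

\begin{prop}\label{prop:ICC}
Let $w\in W$ have a finite conjugacy class. If $W$ is of affine type, then $w$ is a translation. If $W$ is of indefinite type, then $w=1$.
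\end{prop}
\begin{proof}
In affine type, \eqref{eq:power} shows that the linear part of $w$ fixes a positive multiple of each vector of the translation lattice. It is therefore the identity.

In indefinite type, let $P$ be a hyperbolic plane (Lemma~\ref{lemma:exist}). By Lemma~\ref{lemma:scalar}, $w$ acts on each of the hyperbolic planes $uP$ ($u\in W$) by a scalar $c(u)$. Every $s\in S$ fixes a hyperplane of $V$ pointwise, so $P\cap sP\neq\{0\}$, and hence $c(us)=c(u)$. Thus $c$ is constant. The planes $uP$ span $V$ by \eqref{eq:irred}, so $w$ acts on $V$ as a scalar, which is $\pm1$ because $w$ preserves $B$. By \S\ref{subsection:geom}, the scalar $-1$ is excluded and $w=1$.
\end{proof}

Theorem~\ref{thmintro:Cox} is now immediate: its hypotheses make the conjugacy class of $w$ infinite by Proposition~\ref{prop:ICC}, and Corollary~\ref{cor:chain} applies.

\begin{remark}
In \cite{MR}, an infinite irreducible Coxeter group is called affine if it is virtually abelian. This agrees with the convention of \S\ref{subsection:geom}. Indeed, the elements of an abelian subgroup of finite index have finite conjugacy classes, so by Proposition~\ref{prop:ICC} a group of indefinite type has no such subgroup.
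\end{remark}


\section{The centre of Hecke algebras}\label{section:centre}

Let $(W,S)$ be a Coxeter system and $R$ a commutative ring. A {\bf deformation parameter} is a family $(a_s,b_s)_{s\in S}$ of pairs of elements of $R$ that takes equal values on conjugate generators. The associated {\bf generic Hecke algebra} $\HHH$ is the associative $R$-algebra with basis $(T_x)_{x\in W}$ and unit $T_1$ in which, for $s\in S$ and $x\in W$,
$$T_sT_x=\begin{cases}T_{sx}&\textrm{if $\ell(sx)>\ell(x)$,}\\ a_sT_x+b_sT_{sx}&\textrm{otherwise,}\end{cases}$$
and symmetrically for $T_xT_s$ (see \cite[\S\S7.1--7.3]{Hum90}).

If $x=s_1\cdots s_k$ is a reduced expression, then $T_x=T_{s_1}\cdots T_{s_k}$. Write $y\leq x$ if $y$ is the product of a subword of such an expression, so that either $y=x$ or $\ell(y)<\ell(x)$. Multiplying by one generator at a time, we find for all $x,v\in W$ that
\begin{equation}\label{eq:support}
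T_xT_v\in\sum_{y\leq x}R\,T_{yv}\quad\textrm{and}\quad T_vT_x\in\sum_{y\leq x}R\,T_{vy},
\end{equation}
and that $T_xT_v=T_{xv}$ whenever $v\in C(x)$.

To prove Theorem~\ref{thmintro:Hecke}, we consider a longest element in the support of a central element, as in \cite[\S5]{MR}. Instead of following its coefficient along a chain of conjugations, we conclude in one step.

\begin{theorem}\label{thm:centre}
Let $z=\sum_{x\in W}z_xT_x$ be a nonzero central element of $\HHH$, and let $w\in W$ have maximal length subject to $z_w\neq 0$. Then the conjugacy class of $w$ is finite. In particular, if $W$ is irreducible of indefinite type, then $z\in R\,T_1$.
\end{theorem}
\begin{proof}
Suppose that the conjugacy class of $w$ is infinite. By Theorem~\ref{thm:cone}, there is some $v\in C(w)$ with $\ell(v\inv wv)>\ell(w)$. We compare the coefficients of $T_{wv}$ in $zT_v$ and in $T_vz$.

Let $x\in W$ with $z_x\neq 0$, so that $\ell(x)\leq\ell(w)$. By \eqref{eq:support}, $T_{wv}$ can only occur in $T_xT_v$ if $w\leq x$, which forces $x=w$. As $T_wT_v=T_{wv}$, the coefficient of $T_{wv}$ in $zT_v$ is $z_w$. Again by \eqref{eq:support}, $T_{wv}$ can only occur in $T_vT_x$ if $v\inv wv\leq x$, which is impossible because $\ell(v\inv wv)>\ell(x)$. The coefficient of $T_{wv}$ in $T_vz$ is therefore $0$. Since $z$ is central, we get $z_w=0$, a contradiction.

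If $W$ is irreducible of indefinite type, Proposition~\ref{prop:ICC} now gives $w=1$, that is, $z=z_1T_1$.
\end{proof}


\end{document}
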